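\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rema}[theorem]{Remark}
\newcommand{\ot}{\otimes}
\newcommand{\ol}{\overline}
\newcommand{\tl}{\widetilde}
\newcommand{\gL}{\Lambda}
\newcommand{\gep}{\varepsilon}
\newcommand{\ad}{\triangleright}
\newcommand{\YD}{\mathcal{YD}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\noin}{\noindent}

\begin{document}

\title{Frobenius divisibility for solvable Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

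\begin{abstract}
We extend solvability, defined through normal left coideal subalgebras and their integrals, to all finite dimensional Hopf algebras over an algebraically closed field of any characteristic. We show that a semisimple normal left coideal subalgebra which acts trivially on itself has a finite Galois group, and that this group controls how comodule algebras split over a Hopf quotient.

We then prove the divisibility of Kaplansky's sixth conjecture for every solvable Hopf algebra $H$, semisimple or not, in a stronger form: the dimension of a simple module divides that of its projective cover, and the latter divides $\dim H$. We also prove a version for all $H$-simple comodule algebras and analogues of the theorems of It\^o and Dickson.
\end{abstract}

\maketitle

\section*{Introduction}

Normal left coideal subalgebras are the kernels of Hopf algebra maps, so they take the place of normal subgroups. Cohen and Westreich \cite{cw1} used left coideal subalgebras and their integrals to define solvability for semisimple Hopf algebras in characteristic $0$. Series whose terms are all normal were studied in \cite{cw2}, and examples appear in \cite{ght}.

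In the representation theory of groups, solvability matters most when semisimplicity fails. The degree of a complex irreducible representation divides the order of the group, but $SL_2(7)$ has an irreducible representation of degree $5$ in characteristic $7$. For solvable groups the theorems of Fong and Swan restore the divisibility, even for indecomposable projective modules \cite[Ch.~10]{na}.

For Hopf algebras, the divisibility in the semisimple case is Kaplansky's sixth conjecture. Montgomery and Witherspoon \cite{mw} proved it for semisolvable Hopf algebras. The result closest to ours is that of Etingof, Nikshych and Ostrik \cite[Th.~1.5]{eno}, who proved it in characteristic $0$ for weakly group-theoretical fusion categories and their module categories. Without semisimplicity the divisibility fails for small quantum groups. There are results for particular families, such as solvable group schemes \cite{vo} and quantum function algebras \cite{dl}. General arithmetic information is scarce: finite tensor categories of dimension $p$ or $pq$ in characteristic $0$ have only recently been shown to be semisimple \cite{egno2,en}.

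In this paper we show that solvability restores the divisibility for all finite dimensional Hopf algebras. We assume nothing about the characteristic, semisimplicity, the antipode or the existence of a braiding.

\medskip
Section 1 collects background. In Section 2 we study normal left coideal subalgebras $N\ne k$ for which $N^+$ acts nilpotently on $N$ by the adjoint action $\ad$. By Proposition \ref{dichotomy}, such an $N$ is local or contains a nontrivial semisimple one acting trivially on itself. In the second case the integral produces a finite Galois group (Proposition \ref{closure}). Theorem \ref{descent} uses this group to pass to a Hopf quotient with exact control of dimensions.

In Section 3 we introduce the following notion, where $\gL_N$ is a nonzero left integral of $N$.

\medskip\noin{\bf Definition \ref{ds}}. A finite dimensional Hopf algebra $H$ is solvable if there are normal left coideal subalgebras $k=N_0\subset\dots\subset N_t=H$ and an integer $m\ge1$ such that
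$$(a\ad b)\gL_{N_i}=0\qquad\text{for all } a\in (N_{i+1}^+)^m,\ b\in N_{i+1},\ 0\le i<t.$$

\medskip
For semisimple $H$ this is the definition of \cite{cw1} for a normal series. In Section 4 we prove:

\medskip\noin{\bf Theorem \ref{comodule}}. Let $H$ be solvable, $B$ an $H$-simple comodule algebra and $W$ a simple $B$-module with projective cover $P$. Then $\dim W$ divides $\dim P$, and $(\dim P)^2$ divides $\dim H\dim B$.

\medskip\noin{\bf Theorem \ref{main}}. Let $H$ be solvable and let $W$ be a simple $H$-module with projective cover $P$.

\noin (i) $\dim W$ divides $\dim P$, and $\dim P$ divides $\dim H$.

\noin (ii) If $N$ is a semisimple normal left coideal subalgebra acting trivially on itself, then $\dim P$ divides $\dim H/\dim N$.

\noin (iii) If $H$ is not semisimple, then some prime divides the dimensions of all projective $H$-modules.

\medskip
Parts (ii) and (iii) are analogues of the theorems of It\^o and Dickson. For involutory Hopf algebras, (iii) is due to Lorenz \cite{lo}.

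We do not settle Kaplansky's conjecture for arbitrary semisimple Hopf algebras, and we do not treat the non-normal series allowed in \cite{cw1}. The advance over \cite{eno} lies in the non-semisimple case and in positive characteristic.

\section{Preliminaries}

The field $k$ is algebraically closed of characteristic $p\ge0$, and $H$ is a Hopf algebra over $k$ with antipode $S$. Algebras and modules are finite dimensional, except for the Hopf algebras $\mathcal H$ and $Z$ of Corollary \ref{central}. We write $\Delta(h)=h_1\ot h_2$, and $\delta(x)=x_{-1}\ot x_0$ for a left coaction. The adjoint action is $h\ad a=h_1aS(h_2)$. A left coideal subalgebra $N$ is \emph{normal} if $H\ad N\subset N$. We set $N^+=N\cap\ker\gep$.

We use the following results of Takeuchi, Masuoka and Skryabin \cite{ta,ma,sk}.

\medskip\noin(F1) A left coideal subalgebra $N$ is a Frobenius algebra, it has no nonzero proper ideal which is a left coideal, and $H$ is free over $N$ on both sides.

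\medskip\noin(F2) If $N$ is normal, then $HN^+=N^+H$ and $H//N=H/HN^+$ is a Hopf algebra of dimension $\dim H/\dim N$. This gives an order reversing bijection between normal left coideal subalgebras and Hopf quotients $\pi:H\to\ol H$. Its inverse is given by $N=\{h\mid h_1\ot\pi(h_2)=h\ot1\}$.

\medskip\noin(F3) Let $\ol H=H//N$. For a left $\ol H$-comodule $X$, the cotensor product $H\square_{\ol H}X$ has dimension $\dim N\dim X$. If $T$ is a left $N$-module and a left $H$-comodule with $\delta(nt)=\Delta(n)\delta(t)$, then $t\mapsto t_{-1}\ot\ol{t_0}$ is an isomorphism $T\cong H\square_{\ol H}(T/N^+T)$.

\medskip
The categories $\Rep(H//N)$ are exactly the full subcategories of $\Rep H$ which contain $k$ and are closed under sums, subquotients, tensor products and duals. By (F1), $N$ has a nonzero left integral $\gL_N$, and
\begin{equation}\label{ann}
h\gL_N=0\iff h\in HN^+.
\end{equation}

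A left $H$-comodule algebra $B\neq0$ is \emph{$H$-simple} if it has no nonzero proper costable ideal. By (F1), every left coideal subalgebra is $H$-simple, including $H$ itself. If $V$ is an $H$-module and $X$ is a $B$-module, then $V\ot X$ is a $B$-module through $\delta$. We need one more theorem of Skryabin \cite[Th.~3.5]{sk}.

\medskip\noin(F4) Let $B$ be $H$-simple, and let $T$ be an $H$-comodule and a right $B$-module whose action map is colinear. Then $T^{\oplus r}$ is free over $B$ for some $r\ge1$.

\begin{lemma}\label{simple}
Let $B$ be $H$-simple.

\noin (i) Let $V$ be the direct sum of the simple $H$-modules. If $W,W'$ are simple $B$-modules, then $W'$ is a composition factor of $V\ot W$.

\noin (ii) If $T$ is as in {\rm(F4)} and is also a $B$-bimodule, then $\dim B$ divides $\dim T$.
\end{lemma}

\begin{proof}
(i) The annihilator of $H\ot W$ is $\delta^{-1}(H\ot\operatorname{Ann}W)$, which is a proper costable ideal. So $H\ot W$ is faithful, and $W'$ is one of its composition factors. Now filter $H$ by simple modules.

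(ii) Put $\rho=\dim T/\dim B$. By (F4), $\dim(T\ot_BW)=\rho\dim W$ for every simple $W$. Thus the rational number $\rho$ is an eigenvalue of the integer matrix of multiplicities $[T\ot_BW:W']$. Hence it is an integer.
\end{proof}

Let $\YD$ be the category of left Yetter--Drinfeld modules over $H$, with braiding $c(v\ot w)=v_{-1}w\ot v_0$. An algebra $A$ in $\YD$ is \emph{commutative} if
\begin{equation}\label{comm}
ab=(a_{-1}\cdot b)a_0\qquad(a,b\in A).
\end{equation}
A normal left coideal subalgebra is a commutative algebra in $\YD$, with action $\ad$ and coaction $\Delta$.

\begin{lemma}\label{centralize}
Let $N$ be normal and let $Z\in\YD$. Then $c_{Z,N}c_{N,Z}=\id$ if and only if $N^+Z=0$.
\end{lemma}

\begin{proof}
We have $(\gep\ot\id)c_{Z,N}c_{N,Z}(n\ot z)=n\cdot z$. So it suffices to show that a colinear map into $H\ot Z$ is determined by its composite with $\gep\ot\id$. This holds because $(\id\ot\gep\ot\id)\delta$ is the bijection $h\ot z\mapsto hz_{-1}\ot z_0$ of $H\ot Z$.
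\end{proof}

\section{Galois groups for left coideal subalgebras}

\begin{definition}
A normal left coideal subalgebra $N$ is \emph{abelian} if $N^+\ad N=0$. It is \emph{ad-nilpotent} if $(N^+)^m\ad N=0$ for some $m$, and \emph{local} if $N^+$ is nilpotent.
\end{definition}

Since $HN^+=N^+H$, ad-nilpotence means that all composition factors of the $H$-module $N$ lie in $\Rep(H//N)$. An abelian $N$ need not be commutative as an ordinary algebra.

\begin{lemma}\label{integral}
A normal left coideal subalgebra $N$ is semisimple if and only if it has a two sided integral $\gL$ with $\gep(\gL)=1$. In that case $\gL$ is central in $H$, and
$$e=\gL_2\ot S^{-1}(\gL_1)$$
makes $N$ a separable algebra in $\YD$.
\end{lemma}

\begin{proof}
If $N$ is semisimple, the central idempotent belonging to $\gep$ is such an integral. Conversely, suppose $\gL$ is given. Then $HN^+=H(1-\gL)=(1-\gL)H$, so $1-\gL$ is the identity element of a Hopf ideal. Therefore $\gL$ is central and $S(\gL)=\gL$.

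It follows that $S^{-1}(\gL_1)\ot\gL_2=\gL_2\ot S(\gL_1)$, and so $e\in N\ot N$. For $n\in N$,
$$\gL_1\ot n\gL_2=S(n_1)n_2\gL_1\ot n_3\gL_2=S(n)\gL_1\ot\gL_2,$$
which gives $ne=en$. Multiplication sends $e$ to $1$. It remains to see that $e$ is coinvariant and invariant. First,
$$\delta(e)=\gL_3S^{-1}(\gL_2)\ot\gL_4\ot S^{-1}(\gL_1)=1\ot e.$$
Next, $\Delta(\gL)$ commutes with $\Delta(Sy)$ for every $y\in H$, so
$$\gL_2S(y_1)\ot y_2S^{-1}(\gL_1)=S(y_1)\gL_2\ot S^{-1}(\gL_1)y_2.$$
Hence $h\cdot e=h_1\gL_2S(h_2)\ot h_3S^{-1}(\gL_1)S(h_4)=\gep(h)e$.
\end{proof}

\begin{proposition}\label{dichotomy}
Let $M\ne k$ be ad-nilpotent. Then $M$ is local, or $M$ contains a semisimple abelian normal left coideal subalgebra $N\ne k$.
\end{proposition}

\begin{proof}
Let $\D$ consist of the $H$-modules whose composition factors all lie in $\Rep(H//M)$. Then $\D=\Rep(H//N)$ for a normal $N\subset M$. If $N=k$, then $M^+$ kills every simple $H$-module, so $M$ is local. Suppose $N\ne k$. Since $N\subset M\in\D$, it is abelian. We show that it is semisimple.

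We first claim:
\begin{itemize}
\item[$(*)$] if $Y\in\D$ and $V\notin\D$ is simple, then $Y\ot V$ and $V\ot Y$ have no composition factor in $\D$.
\end{itemize}
Let $\ell(U)$ be the total dimension of those composition factors of $U$ which lie in $\D$. For simple $U$ we have $\ell(Y\ot U)\ge\ell(U)\dim Y$. Both sides are additive in $U$, and they agree for $U=H$ because $Y\ot H$ is free. Hence they agree for every simple $U$. The same argument applies to $U\ot Y$, and $(*)$ follows.

Put $I=N^+H$. We show that $I\ot_HV\to V$ is injective for every simple $V$. Since $\D$ is closed under extensions, it contains $H/I^2$, so $I=I^2$. Thus $I\ot_HV=0$ when $V\in\D$.

Let $V\notin\D$. By (F1), $I\ot_HV=N^+\ot_NV$. This is a quotient of the $H$-module $N^+\ot V$, and its map to $V$ is $H$-linear. In this module structure, $n\in N$ acts by
$$n\cdot(a\ot v)=(n_1\ad a)n_2\ot v=na\ot v.$$
For $n\in N^+$ this equals $n\ot av$. So the kernel of the map to $V$ is killed by $N^+$, and it lies in $\D$. As $N^+\in\D$, the kernel is zero by $(*)$.

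Consequently $H/I$ is a projective right module, and $I=uH$ for an idempotent $u$. Also $I=S(I)=HS(u)$. So $u$ is an identity element for $I$, and it is central. The element $\gL=1-u$ projects each module onto its largest summand in $\D$. By $(*)$, it acts on $X\ot Y$ as $\gL\ot1$ whenever $Y\in\D$. Hence $\gL\in N$ by (F2). It is a two sided integral of $N$ with $\gep(\gL)=1$, and Lemma \ref{integral} applies.
\end{proof}

The next notion is a concrete form of the regular algebra of a Tannakian subcategory of the Drinfeld center. Such subcategories are a main tool for fusion categories in \cite{dgno,eno}.

\begin{definition}
A \emph{Galois algebra} for $H$ is a commutative algebra $A\ne0$ in $\YD$ with $c_{A,A}^2=\id$, together with an action of a finite group $G$ by algebra automorphisms in $\YD$, such that
$$A\ot A\longrightarrow\prod_{g\in G}A,\qquad a\ot b\longmapsto(a\,g(b))_g$$
is bijective. It is \emph{connected} if it has no nonzero proper ideal in $\YD$.
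\end{definition}

In particular $A$ is a $G$-Galois extension of $k$ in the usual noncommutative sense. So $A\rtimes G\cong\End_k(A)$, and $\dim A^K=[G:K]$ for each subgroup $K$. For a vector space $X$, the $G$-stable left $A$-submodules of $A\ot X$ are the spaces $A\ot X'$ with $X'\subset X$. The radical of $A$ is $G$-stable, so $A$ is semisimple.

Suppose $f\in A$ is a central idempotent whose distinct conjugates are orthogonal with sum $1$, and let $K$ be its stabilizer. Then $fA$ is $K$-Galois. Indeed, $\dim fA=|K|$, and the canonical map of $fA$ is a restriction of that of $A$.

If $B$ is an $H$-comodule algebra, then so is $A\#B=A\ot B$, with
$$(a\ot b)(a'\ot b')=a(b_{-1}\cdot a')\ot b_0b',\qquad\delta(a\ot b)=a_{-1}b_{-1}\ot a_0\ot b_0.$$
The group $G$ acts on the first factor, with invariants $B$.

\begin{lemma}\label{factors}
Let $A$ be a Galois algebra and let $B$ be $H$-simple.

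\noin (i) $A\#B$ is a direct product of $H$-simple comodule algebras, which $G$ permutes transitively.

\noin (ii) $A$ is a direct product of connected Galois algebras, which $G$ permutes transitively. The group of each factor is its stabilizer.
\end{lemma}

\begin{proof}
A $G$-stable costable ideal of $A\#B$ has the form $A\ot I$, with $I$ a costable ideal of $B$. So it is zero or everything. Therefore the conjugates of a maximal costable ideal intersect in zero, and the Chinese remainder theorem gives (i). For (ii), argue in the same way with a maximal ideal of $A$ in $\YD$.
\end{proof}

We write $\Omega(A,B)$ for the set of factors in (i), and $\omega(A,B)$ for their number. Let $A^H$ denote the invariants of the $H$-action. By (ii), $A$ is connected whenever $A^H=k$.

\begin{proposition}\label{closure}
Let $A$ be a connected Galois algebra. Let $N$ be a semisimple abelian normal left coideal subalgebra which acts trivially on $A$. Then some connected Galois algebra $\tl A$ contains both $A$ and $N$ as subalgebras in $\YD$. Moreover, $\omega(A,B)$ divides $\omega(\tl A,B)$ for every $H$-simple $B$.
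\end{proposition}

\begin{proof}
By Lemma \ref{centralize}, the braiding is a symmetry on the direct summands of tensor products of copies of $A$ and $N$. We work in this symmetric category, where $N$ is commutative and separable by Lemma \ref{integral}. We use the usual splitting tower, cf.\ \cite{ba}.

Let $d=\dim N$. Let $e_{rs}\in N^{\ot j}$ be the separability idempotent placed in positions $r$ and $s$, and put
$$N^{(j)}=N^{\ot j}\prod_{r<s}(1-e_{rs}).$$
On $N^{(j)}\ot N$ the idempotents $e_{1,j+1},\dots,e_{j,j+1}$ are orthogonal, and each of them cuts out a copy of $N^{(j)}$. Thus
$$N^{(j)}\ot N\cong(N^{(j)})^{j}\times N^{(j+1)}.$$
So $\dim N^{(j+1)}=(d-j)\dim N^{(j)}$. This gives $N^{(d)}\ne0$ and $N^{(d)}\ot N\cong(N^{(d)})^d$. It follows that $N^{(d)}\ot N^{\ot d}$ is a product of copies of $N^{(d)}$, indexed by the self-maps of $\{1,\dots,d\}$. Its factor $N^{(d)}\ot N^{(d)}$ corresponds to the bijections. Hence $N^{(d)}$ is a Galois algebra with group $S_d$.

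Let $G$ be the group of $A$. Then $A\ot N^{(d)}$ is a Galois algebra with group $G\times S_d$. Let $\tl A$ be a connected factor, with group $\tl G$. The natural maps from $A$ and $N$ to $\tl A$ are injective, by connectedness of $A$ and by (F1). An element of $A$ fixed by the image of $\tl G$ in $G$ lies in $\tl A^{\tl G}=k$. Therefore $\tl G\to G$ is onto.

Finally, let $\xi=\sum z\ot b\in\tl A\#B$ be coinvariant. For $a\in\tl A$, \eqref{comm} gives
$$\xi a=\sum z(b_{-1}\cdot a)\ot b_0=\sum(z_{-1}b_{-1}\cdot a)z_0\ot b_0=a\xi.$$
So the identity elements of the factors of $A\#B$ remain central and coinvariant in $\tl A\#B$. Since $\tl G$ permutes them transitively, each of them covers the same number of factors of $\tl A\#B$.
\end{proof}

By \eqref{comm}, $A^H$ is central in the semisimple algebra $A$. Hence it is spanned by its primitive idempotents. Since $A^G=k$, the group $G$ permutes these transitively.

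\begin{theorem}\label{descent}
Let $A$ be a connected Galois algebra with group $G$. Let $f$ be a primitive idempotent of $A^H$, with stabilizer $K$.

\noin (i) $A^K$ is isomorphic, as an algebra in $\YD$, to a normal left coideal subalgebra $N$ of dimension $[G:K]$. The element $f$ corresponds to an idempotent integral of $N$.

\noin (ii) $\ol A=A/(1-f)A$ is a Galois algebra for $\ol H=H//N$ with group $K$, and $\ol A^{\ol H}=k$.

\noin (iii) Let $B$ be $H$-simple. Then $B=\prod_OB_O$, where $O$ runs over the $K$-orbits on $\Omega(A,B)$ and each $B_O$ is an $\ol H$-simple comodule algebra. Moreover,
\begin{equation}\label{ratio}
\omega(\ol A,B_O)=|O|,\qquad\frac{\dim B_O}{|O|}=\frac{\dim B}{\omega(A,B)}.
\end{equation}
\end{theorem}

\begin{proof}
(i) Since $(fA)^K=kf$, the rule $fa=\chi(a)f$ defines an $H$-linear algebra map $\chi:A^K\to k$. Then
$$j:A^K\to H,\qquad j(a)=a_{-1}\chi(a_0)$$
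is an algebra map in $\YD$ with $\gep j=\chi$. By \eqref{comm}, $(\ker j)A$ is an ideal of $A$ in $\YD$. It is killed by $f$, so it is zero. We identify $A^K$ with $N=j(A^K)$. Then $N^+=(1-f)N$, and (i) follows.

(ii) Since $c_{A,A}^2=\id$, Lemma \ref{centralize} shows that $N\subset H$ acts trivially on the $H$-module $A$. So $A$ is a Yetter--Drinfeld module over $\ol H$, with the same braiding $c_{A,A}$. The ideal $(1-f)A$ is generated by $N^+$, and is therefore an $\ol H$-subcomodule. Finally, $\ol A\cong fA$ is $K$-Galois, and $(fA)^H=kf$.

(iii) Write $A\#B=\prod_{x\in\Omega}T_x$ with $\Omega=\Omega(A,B)$. The $T_x$ all have the same dimension. Left multiplication by $N\subset A$ makes each $T_x$ a module as in (F3). Put $\ol T_x=T_x/(1-f)T_x$. Then $T_x\cong H\square_{\ol H}\ol T_x$ as comodule algebras, so the $\ol T_x$ also have a common dimension. If $I$ is a costable ideal of $\ol T_x$, then $H\square_{\ol H}I$ is a costable ideal of $T_x$, of dimension $\dim N\dim I$. Hence $\ol T_x$ is $\ol H$-simple.

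Now $\ol A\#B=\prod_x\ol T_x$, and $K$ permutes these factors as it permutes $\Omega$. The sum of their identity elements over an orbit $O$ is $K$-invariant. So it is a central, $\ol H$-coinvariant idempotent of $B$. Let $B_O$ be the corresponding factor of $B$. Then
$$\ol A\#B_O=\prod_{x\in O}\ol T_x.$$
A costable ideal $I$ of $B_O$ gives a $K$-stable costable ideal $\ol A\ot I$ of this product. So $B_O$ is $\ol H$-simple. The product has $|O|$ factors, and $\dim B_O$ is proportional to $|O|$. This proves \eqref{ratio}.
\end{proof}

\section{Solvability for finite dimensional Hopf algebras}

\begin{definition}\label{ds}
$H$ is \emph{solvable} if there are normal left coideal subalgebras $k=N_0\subset\dots\subset N_t=H$ and an integer $m\ge1$ such that
$$(a\ad b)\gL_{N_i}=0\qquad\text{for all } a\in (N_{i+1}^+)^m,\ b\in N_{i+1},\ 0\le i<t.$$
\end{definition}

Let $\pi_i:H\to H//N_i$ be the projection. By \eqref{ann}, the condition says that $\pi_i(N_{i+1})$ is ad-nilpotent in $H//N_i$.

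If $H$ is semisimple, then the ideals $HN_i^+$ are generated by central idempotents. So we may take $m=1$, and the integrals $\gL_{N_i}$ are central. The condition becomes $(a\ad b)\gL_{N_i}=\gep(a)b\gL_{N_i}$ for $a,b\in N_{i+1}$, which is the condition of \cite{cw1}.

\begin{proposition}\label{perm}
Hopf quotients and Hopf subalgebras of a solvable Hopf algebra are solvable. Solvability of $H$ depends only on the tensor category $\Rep H$.
\end{proposition}

\begin{proof}
For a quotient, take the images of the $N_i$. For a Hopf subalgebra $K$, take the intersections $K\cap N_i$, and note that $K//(K\cap N_i)=\pi_i(K)$ by (F2).

For the last assertion, let $N$ be normal. The $H$-linear maps $\phi:V\to(H,\ad)$ correspond to the natural families of $H$-linear maps $\phi_X:V\ot X\to X$, by $\phi_X(v\ot x)=\phi(v)x$. By (F2), $\phi(V)\subset N$ if and only if
$$\phi_{X\ot Y}=\phi_X\ot\id_Y\qquad\text{for all }X\in\Rep H,\ Y\in\Rep(H//N).$$
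So the object $N$ of $\Rep H$ is determined by the subcategory $\Rep(H//N)$ and the tensor structure. Hence so is its ad-nilpotence. Apply this to each step of the series.
\end{proof}

For semisimple Hopf algebras, the invariance under twists is in \cite{cw2}.

\begin{example}\label{examples}
(i) $kG$ is solvable if and only if the group $G$ is. Indeed, the normal left coideal subalgebras are the $kG_1$ with $G_1$ normal in $G$. If $G_1$ is abelian, then so is $kG_1$. If $kG_1$ is ad-nilpotent, then $G_1/Z(G_1)$ is a group of unipotent matrices, so $G_1$ is nilpotent.

(ii) Group algebras of solvable finite group schemes are solvable, by the derived series.

(iii) Suppose the Jacobson radical $J$ of $H$ is a Hopf ideal. It corresponds to a local $N$, so $H$ is solvable if and only if $H/J$ is. In particular, duals of pointed Hopf algebras are solvable.

(iv) If $K$ is a commutative normal Hopf subalgebra and $H//K$ is solvable, then $H$ is solvable. This applies to the finite quantum subgroups $k^\Gamma\to H\to u_q(\mathfrak g)^*$ of \cite{ag}.

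Starting from any solvable Hopf algebra, one may repeat the steps in (iii) and (iv), and Drinfeld twists, in any order.
\end{example}

Let $M$ and $N$ be normal with $M\cap N=k$. Unlike for groups, $M\to H//N$ need not be injective; see Skryabin's example in \cite{cw1}. As in that paper, a commutation hypothesis removes the difficulty.

\begin{lemma}\label{find}
Let $H$ be solvable and let $Z\in\YD$. Define the normal left coideal subalgebra $M$ by letting $\Rep(H//M)$ be the tensor subcategory generated by $Z$. If $M\ne k$, then $M$ contains a normal left coideal subalgebra $N\ne k$ which is either local, or semisimple and abelian.
\end{lemma}

\begin{proof}
Choose $i$ with $M\cap N_i=k\ne M\cap N_{i+1}$. Consider the Hopf subalgebras $K_1=(H//N_i)^*$ and $K_2=(H//M)^*$ of $H^*$. The algebra $K_2$ is generated by the matrix coefficients of $Z$, and $Z\ot V\cong V\ot Z$ for every $H$-module $V$. So $K_1K_2=K_2K_1$ is a Hopf subalgebra. It equals $H^*$, because $M\cap N_i=k$.

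The Hopf algebra $K_0=K_1\cap K_2$ is dual to $(H//N_i)//\pi_i(M)$, and $K_1$ is free over it. Since $K_1\ot_{K_0}K_2$ maps onto $H^*$,
$$\dim M=\frac{\dim H}{\dim K_2}\le\frac{\dim K_1}{\dim K_0}=\dim\pi_i(M).$$
Thus $\pi_i$ is injective on $M$, and so $M\cap N_{i+1}$ is ad-nilpotent. Now apply Proposition \ref{dichotomy}.
\end{proof}

Theorem \ref{descent} will deal with the semisimple abelian case. The next result is its counterpart in the local case. We write $P_B(W)$ for the projective cover of a simple $B$-module $W$.

\begin{proposition}\label{local}
Let $N$ be local, let $\ol H=H//N$, and let $B$ be $H$-simple. Let $J$ be a maximal $\ol H$-costable ideal of $B$, and put $\ol B=B/J$.

\noin (i) $B$ and $\ol B$ have the same simple modules.

\noin (ii) $\kappa=\dim B/\dim\ol B$ is an integer dividing $\dim N$.

\noin (iii) $\dim P_B(W)=\kappa\dim P_{\ol B}(W)$ for every simple $W$.

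\noin (iv) If $N$ acts trivially on a Galois algebra $A$, then $A$ is a Galois algebra for $\ol H$, and $\omega(A,\ol B)=\omega(A,B)$.
\end{proposition}

\begin{proof}
The ideal $HN^+=N^+H$ is nilpotent. So the direct sum $V$ of the simple $H$-modules is also the direct sum of the simple $\ol H$-modules.

(i) If $W$ is a simple $\ol B$-module, then $V\ot W$ is a $\ol B$-module. Apply Lemma \ref{simple}(i).

(ii) By (i), $J$ is nilpotent. Lemma \ref{simple}(ii) for $\ol H$, applied to the $\ol B$-bimodules $J^r/J^{r+1}$, shows that $\kappa$ is an integer. Next, $b\mapsto b_{-1}\ot\ol{b_0}$ is a map of $H$-comodule algebras $B\to H\square_{\ol H}\ol B$. By the same lemma for $H$ and by (F3), $\dim B$ divides $\dim N\dim\ol B$.

(iii) The duals of $V$ are isomorphic to $V$, so $V\ot-$ is adjoint to itself. Hence $V\ot P_B(W)$ is projective, and it contains $P_B(W')$ with multiplicity $[V\ot W':W]$. Thus
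$$\dim V\,\dim P_B(W)=\sum_{W'}[V\ot W':W]\,\dim P_B(W').$$
The same equations hold for $\ol B$, with the same matrix. This matrix has positive entries by Lemma \ref{simple}(i). By the Perron--Frobenius theorem, the two vectors of dimensions are proportional. The constant is $\kappa$, because $\dim B=\sum_W\dim W\dim P_B(W)$, and likewise for $\ol B$.

(iv) The first assertion is clear. The kernel $A\ot J$ of $A\#B\to A\#\ol B$ is nilpotent, since $(A\ot J)^r\subset A\ot J^r$. So the two algebras have the same simple modules. For either algebra, Lemma \ref{simple}(i) shows that simple modules $Y,Y'$ belong to the same factor exactly when $[V\ot Y:Y']\ne0$.
\end{proof}

\section{Frobenius divisibility}

We use the following fact about groups.

\medskip\noin(F5) Let $L$ be a finite solvable group. Let $U$ be a simple module over a twisted group algebra $k^\psi L$, with projective cover $Q$. Then $\dim U$ and $|L|_p$ divide $\dim Q$, and $\dim Q$ divides $|L|$.

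\medskip\noin Here $|L|_p$ is the $p$-part of $|L|$, taken to be $1$ if $p=0$. For $p=0$, (F5) is Schur's theorem. For $p>0$, pass to a central extension of $L$ by a cyclic group of order prime to $p$. By the Fong--Swan theorem $U$ lifts to characteristic $0$, so $\dim U$ divides $|L|$. Fong's formula $\dim Q=|L|_p(\dim U)_{p'}$ gives the rest. See \cite[Ch.~10]{na}.

The divisibility in Theorem \ref{comodule} does not by itself lift from a Hopf quotient. We therefore prove a sharper statement, which carries a Galois algebra through the induction.

\begin{proposition}\label{induction}
Let $H$ be solvable and let $A$ be a Galois algebra with $A^H=k$. There is a positive integer $\nu$, with $\nu>1$ if $H$ is not semisimple, such that the following holds. For every $H$-simple $B$ and every simple $B$-module $W$ with projective cover $P$, the numbers
$$\alpha=\frac{\dim P}{\dim W},\qquad\beta=\frac{\dim H\,\dim B}{\omega(A,B)(\dim P)^2},\qquad\gamma=\frac{\dim H\,\dim W\,\dim P}{\dim B}$$
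are integers, and $\nu$ divides $\gamma$.
\end{proposition}

\begin{proof}
We use induction on $\dim H$. Let $G$ be the group of $A$, and let $\Rep(H//M)$ be the tensor subcategory generated by $A$. Then $M$ acts trivially on $A$. By Lemma \ref{find}, one of the following three cases occurs. The choices of quotient and of Galois algebra made in them do not depend on $B$.

\medskip\noin\emph{Case 1: $M=k$.} Since $A$ is $G$-Galois, $\Phi(U)=(A\ot U)^G$ defines an exact tensor functor $\Rep G\to\Rep H$ with $\Phi(kG)\cong A$. It is fully faithful, because
$$\Hom_H(\Phi U,\Phi U')=(A^H\ot U'\ot U^*)^G=\Hom_G(U,U').$$
Since $M=k$, every $H$-module is a subquotient of some $\Phi(U)$. Such a functor preserves projective objects \cite[Th.~6.1.16]{egno}. Projective $H$-modules are injective, so $A$ is a projective generator and $\Phi$ is an equivalence. Hence $\dim H=|G|$. By Proposition \ref{perm} and Example \ref{examples}(i), $G$ is solvable. Put $\nu=|G|_p$.

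Let $T=A\#B$. A $G$-stable ideal of $T$ has the form $A\ot I$, where $I$ is an ideal of $B$ such that $b_{-1}\cdot a\ot b_0\in A\ot I$ for $a\in A$ and $b\in I$. So if $I$ kills a $B$-module $X$, it also kills $A\ot X$. As $A$ generates $\Rep H$, the ideal $I$ kills $H\ot(B/I)$, which means that $I$ is costable. Thus $T$ has no nonzero proper $G$-stable ideal. Therefore $T$ is semisimple, and $G$ permutes its simple modules transitively.

Let $Y$ be a simple $T$-module, with stabilizer $L$. Then $\omega(A,B)$ divides $[G:L]$. From $|G|\dim B=\dim T=[G:L](\dim Y)^2$ we get
$$(\dim Y)^2=|L|\dim B.$$
Since $T$ is $G$-Galois over $B$, the functor $T\ot_B-$ is an equivalence from $B$-modules to $T\rtimes G$-modules. It multiplies dimensions by $|G|$. By Clifford theory, $U\mapsto\operatorname{Ind}_L^G(Y\ot U)$ is an equivalence from $k^\psi L$-modules to $T\rtimes G$-modules, for a suitable cocycle $\psi$. Let $U$ and $Q$ correspond to $W$ and $P$. Then
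$$\dim W=\frac{\dim Y\dim U}{|L|},\qquad\dim P=\frac{\dim Y\dim Q}{|L|}.$$
Therefore
$$\alpha=\frac{\dim Q}{\dim U},\qquad\beta=\frac{[G:L]}{\omega(A,B)}\Big(\frac{|L|}{\dim Q}\Big)^2,\qquad\gamma=[G:L]\dim U\dim Q.$$
The assertions follow from (F5).

\medskip\noin\emph{Case 2: $M$ contains a local $N\ne k$.} Use the notation of Proposition \ref{local}. The induction hypothesis for $(\ol H,A)$, applied to $\ol B$ and $W$, gives integers $\ol\alpha,\ol\beta,\ol\gamma$. By that proposition,
$$\alpha=\kappa\,\ol\alpha,\qquad\beta=\frac{\dim N}{\kappa}\,\ol\beta,\qquad\gamma=(\dim N)\,\ol\gamma.$$
These are integers, and we take $\nu=\dim N$.

\medskip\noin\emph{Case 3: $M$ contains a semisimple abelian $N\ne k$.} Take $\tl A$ from Proposition \ref{closure}, with group $\tl G$. By Lemma \ref{integral}, the idempotent integral of $N$ lies in $\tl A^H$, and it is neither $0$ nor $1$. Choose a primitive idempotent $f$ of $\tl A^H$ lying under it. The stabilizer $K$ of $f$ is a proper subgroup of $\tl G$.

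Apply Theorem \ref{descent} to $\tl A$ and $f$. We obtain a solvable quotient $\ol H$ of dimension $\dim H/[\tl G:K]$, and a Galois algebra $\ol A$ for it with $\ol A^{\ol H}=k$. Let $\nu$ be the integer given by induction for $(\ol H,\ol A)$. As an algebra, $\ol H$ is a direct factor of $H$, by Lemma \ref{integral}. So if $\ol H$ is semisimple, then the trivial $H$-module is projective and $H$ is semisimple. Thus $\nu>1$ if $H$ is not semisimple.

The modules $W$ and $P$ belong to one factor $B_O$. Let $\ol\alpha,\ol\beta,\ol\gamma$ be the corresponding integers for $\ol H$, $\ol A$ and $B_O$. Then $\alpha=\ol\alpha$. By \eqref{ratio},
\begin{equation}\label{gain}
\frac{\dim H\dim B}{(\dim P)^2}=[\tl G:K]\;\omega(\tl A,B)\;\ol\beta.
\end{equation}
Since $\omega(A,B)$ divides $\omega(\tl A,B)$, the number $\beta$ is an integer. Finally, let $L\subset\tl G$ be the stabilizer of a point of $O$. Then $\omega(\tl A,B)=[\tl G:L]$ and $|O|=[K:K\cap L]$. Hence
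$$\gamma=\frac{[\tl G:K]\,|O|}{\omega(\tl A,B)}\,\ol\gamma=[L:K\cap L]\,\ol\gamma,$$
which is divisible by $\nu$.
\end{proof}

Taking $A=k$, we obtain:

\begin{theorem}\label{comodule}
Let $H$ be solvable, $B$ an $H$-simple comodule algebra and $W$ a simple $B$-module with projective cover $P$. Then $\dim W$ divides $\dim P$, and $(\dim P)^2$ divides $\dim H\dim B$.
\end{theorem}

This applies to every left coideal subalgebra $B$ of $H$, normal or not. It also has a consequence in infinite dimension.

\begin{coro}\label{central}
Let $\mathcal H$ be a Hopf algebra with a central Hopf subalgebra $Z$. Suppose that $H=\mathcal H/Z^+\mathcal H$ is finite dimensional and solvable. Then the dimension of every finite dimensional simple $\mathcal H$-module divides $\dim H$.
\end{coro}

\begin{proof}
Such a module is a simple module over the $H$-comodule algebra $B=\mathcal H/\mathfrak m\mathcal H$, where $\mathfrak m$ is the kernel of a character of $Z$. The map
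$$\mathcal H\ot_Z\mathcal H\to H\ot\mathcal H,\qquad x\ot y\mapsto\ol{x_1}\ot x_2y,$$
has the inverse $\ol x\ot y\mapsto x_1\ot S(x_2)y$. Modulo $\mathfrak m$ it gives $B\ot B\cong H\ot B$. The subspace $kx\ot B$, and every other subspace of $B\ot B$, therefore lies in a free right $B$-module of rank $\dim H$. Tensoring the isomorphism over $B$ with the given module shows that $\dim B=\dim H$.

For a nonzero quotient comodule algebra $B'$ of $B$, the induced map $B'\ot B'\to H\ot B'$ is onto. So $\dim B'\ge\dim H$, and $B$ is $H$-simple. Apply Theorem \ref{comodule}.
\end{proof}

We come to the main theorem.

\begin{theorem}\label{main}
Let $H$ be a solvable Hopf algebra and let $W$ be a simple $H$-module with projective cover $P$.

\noin (i) $\dim W$ divides $\dim P$, and $\dim P$ divides $\dim H$.

\noin (ii) If $N$ is a semisimple abelian normal left coideal subalgebra, then $\dim P$ divides $\dim H/\dim N$.

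\noin (iii) If $H$ is not semisimple, then some prime divides the dimensions of all projective $H$-modules.
\end{theorem}

\begin{proof}
(i) Take $B=H$ in Theorem \ref{comodule}.

(ii) By (i) we may assume $N\ne k$. Carry out the construction of Case 3 with this $N$, with $A=k$ and with $B=H$. Let $\tl N\cong\tl A^K$ be the normal left coideal subalgebra given by Theorem \ref{descent}, so that $\ol H=H//\tl N$.

We claim that $N\subset\tl N$. By the choice of $f$, we have $fn=\gep(n)f$ in $\tl A$ for all $n\in N$. For $g\in K$, the image of $n\mapsto g(n)-n$ is therefore a subobject of $\tl A$ in $\YD$ which is killed by $f$. It generates a proper ideal in $\YD$, so it is zero. Thus $N\subset\tl A^K$. The map $j$ of Theorem \ref{descent} sends $n$ to $n_1\gep(n_2)=n$, which proves the claim. In particular $\dim N$ divides $\dim\tl N=[\tl G:K]$, since $\dim(H//\tl N)$ divides $\dim(H//N)$.

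The algebra $\ol H$ is an $\ol H$-simple quotient of $B=H$, so it is one of the factors $B_O$. By \eqref{ratio}, $\omega(\tl A,H)$ is a multiple of $\dim H/\dim\ol H=[\tl G:K]$. Now \eqref{gain} shows that $[\tl G:K]^2$ divides $(\dim H/\dim P)^2$. Hence $\dim N$ divides $\dim H/\dim P$.

(iii) Apply Proposition \ref{induction} with $A=k$ and $B=H$. Then $\nu>1$, and $\nu$ divides $\dim W\dim P$, which divides $(\dim P)^2$. So every prime factor of $\nu$ divides the dimension of every indecomposable projective module.
\end{proof}

\begin{rema}
Solvability cannot be dropped, even in characteristic $0$ and in prime power dimension. At a primitive cube root of unity, $u_q(sl_2)$ has dimension $27$ and has a simple module of dimension $2$. By Theorem \ref{main} it is not solvable, although it is quasitriangular. So the Burnside theorem of \cite{cw1} does not extend, with Definition \ref{ds}, to non-semisimple Hopf algebras.
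\end{rema}

\end{document}
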